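\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{{\bf A}}
\newcommand{\s}{{\bf s}}
\newcommand{\dd}{{\bf d}}
\newcommand{\g}{\mathfrak g}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{The Decic Theta Function at Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the Fourier coefficients at squares of the theta function on the ten fold cover of $GL_2$ as quadratic forms in the Fourier coefficients of the theta function on the five fold cover. Neither family is determined by the Hecke relations. The proof uses a generating function built from the unique Whittaker functional of the Theta representation of $GL_4^{(5)}$.
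\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a number field containing the $n$-th roots of unity, and let $\A$ be its ring of adeles. Kubota's theta function on the $n$ fold cover of $GL_2(\A)$ is a residue of an Eisenstein series \cite{Ku}. Its Fourier coefficients $\tau_n(r)$ are residues of Dirichlet series of Gauss sums. For $n=3$ they were found by Patterson \cite{P1}. For $n\ge4$ the local Whittaker model is not unique. At a prime $\pi$, the general theory \cite{K-P}, \cite{H} gives periodicity modulo $n$-th powers, the vanishing of $\tau_n(\pi^{n-1})$, and a Hecke relation between $\tau_n(\pi^j)$ and $\tau_n(\pi^{n-2-j})$. This leaves undetermined $\tau_5(\pi)$, and also $\tau_{10}(\pi^j)$ for $1\le j\le4$.

It is an old problem to find the law which governs the undetermined coefficients. See \cite{B-H} Section 1 and \cite{F-D-H} Section 2. Answers have been proposed in two degrees. For $n=4$, Patterson conjectured a formula for $\tau_4(r)^2$ \cite{P2}, \cite{E-P}. For $n=6$, Chinta, Friedberg and Hoffstein conjectured a formula for the coefficients at squares in terms of the cubic theta function \cite{C-F-H}. Friedberg and Ginzburg \cite{F-G} asked whether these are isolated facts, and proposed analogues in higher rank. The conjectures of \cite{Bu-H} also lead to groups of higher rank. As far as we know, no identity among the undetermined $GL_2$ coefficients has been proved or conjectured over a number field in any other degree.

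In this paper we solve the problem of \cite{C-F-H} in the next degree which is twice an odd number, that is $n=10$. To state the result, assume that $F$ contains the fifth roots of unity, and fix a nontrivial character $\psi$ of $F\backslash\A$. Let $S$ be a finite set of places containing the infinite places, the places above $10$, and those where $\psi$ is ramified. Assume that the ring $O_S$ of $S$-integers is principal. Put $F_S=\prod_{v\in S}F_v$, and for $a\in F_S^*$ put $|a|=\prod_{v\in S}|a|_v$. The image of $a$ in the finite group $\mathcal C=F_S^*/F_S^{*5}$ will be called its class. Let $e(x)=\prod_{v\notin S}\psi_v(x)$. We view the power residue symbols as complex numbers, with $\leg{x}{c}_5=\leg{x}{c}_{10}^2$. For nonzero $r,c\in O_S$ define
$$g_n(r,c)=\sum_{x \bmod c}\leg{x}{c}_ne\Big(\frac{rx}{c}\Big),\quad G(c)=\frac{g_5(1,c)}{|c|^{1/2}},\quad \gamma(c)=|c|^{-1/2}\sum_{x\bmod c}e\Big(\frac{x^2}{c}\Big).$$
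For $\eta\in\mathcal C$ set
\begin{equation}\label{kubota}
D_5(s,r,\eta)=\sum_c\frac{g_5(r,c)}{|c|^{s}},\qquad D_{10}(s,r,\eta)=\sum_c\frac{g_{10}(r,c)}{\gamma(c)|c|^{s}}.
\end{equation}
Here $c$ runs over the elements of $O_S$ of class $\eta$, modulo $O_S^{*5}$. The number $\gamma(c)$ is a root of unity which depends only on $c$ modulo $F_S^{*2}$. Thus these are Kubota's series. They are meromorphic, with at most a simple pole at $s=1+1/n$ (see \cite{E-P}, \cite{B-H}), and the theta coefficients are
$$\tau_n(r,\eta)=|r|^{\frac1{2n}}\,\text{Res}_{s=1+\frac1n}D_n(s,r,\eta).$$
The theta representations of the ten fold cover of $SL_2$ differ by quadratic twists. The weight $\gamma(c)^{-1}$ selects the one attached to $\psi$.

Our method comes from Ginzburg's paper \cite{G}. There, the generating function of \cite{B-F} is realized by a unique functional on a Theta representation of a larger covering group, and is then computed by exchanging roots. We do the same for the decic Gauss sums. The Theta representation of $GL_4^{(5)}$ has a unique Whittaker model, and in Proposition \ref{prop3} we show that this model generates $D_{10}(s,m^2,\eta)$. On the other hand, a constant term of the same representation is a product of two quintic theta functions. In Section \ref{shalika} we compare the two by means of a Shalika coefficient. Its unfolding follows \cite{J-S}. The regularization is that of Zagier \cite{Z}, which was applied to metaplectic forms in \cite{F-D-H}. The shape of the answer was suggested by the known reduction of $SU(2)$ at level $8$ to two copies of the Fibonacci theory \cite{B-S}, but this analogy is not used in the proof.

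The Hecke relations reduce any square index to one of the form $m_1^2m_2^4$, with $m_1m_2$ squarefree. For these we have
\begin{theorem}\label{main}
There is a function $b$ on $\mathcal C^6$ with the following property. If $m_1,m_2\in O_S$ and $m_1m_2$ is squarefree, then for all $\eta\in\mathcal C$,
\begin{multline*}
\tau_{10}(m_1^2m_2^4,\eta)=\overline{G(m_1)G(m_2)}\sum_{d_1d_2=m_2}\leg{d_1}{d_2}_5^3\\
\times\sum_{\eta_1,\eta_2\in\mathcal C}b(\eta,\eta_1,\eta_2,m_1,d_1,d_2)\,\overline{\tau_5(m_1d_1,\eta_1)}\ \overline{\tau_5(m_1d_2,\eta_2)}.
\end{multline*}
Here $d_1$ runs over any set of generators of the ideals dividing $m_2$, and $b$ is evaluated at the classes of $m_1,d_1,d_2$.
\end{theorem}

Let $\mathbf t(a)$ denote the vector $(\overline{\tau_5(a,\eta')})_{\eta'\in\mathcal C}$, and let $B_\eta$ be the symmetrization of the bilinear form with matrix $b(\eta,\cdot,\cdot,1,1,1)$. As a special case we obtain
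\begin{corollary}\label{cor1}
For every prime $\pi$ of trivial class,
$$\tau_{10}(1,\eta)=B_\eta(\mathbf t(1),\mathbf t(1)),\qquad \tau_{10}(\pi^2,\eta)=\overline{G(\pi)}B_\eta(\mathbf t(\pi),\mathbf t(\pi)),$$
$$\tau_{10}(\pi^4,\eta)=2\,\overline{G(\pi)}B_\eta(\mathbf t(\pi),\mathbf t(1)).$$
\end{corollary}
In the last section we prove that these forms are not all zero once $S$ is large enough. Theorem \ref{main} also improves the known bounds. The convexity estimate $\tau_n(r,\eta)\ll|r|^{1/4+\epsilon}$ of \cite{P3} gives $|m_1|^{1/2+\epsilon}|m_2|^{1+\epsilon}$ for the left hand side. Applied to the right hand side, it gives $|m_1|^{1/2+\epsilon}|m_2|^{1/4+\epsilon}$.

We close with the limits of the result. It gives no closed formula for $\tau_5(\pi)$, and it says nothing about $\tau_{10}(\pi)$ or $\tau_{10}(\pi^3)$. The finitely many constants $b$ come from the places in $S$, and we do not evaluate them.

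\section{The Theta representation of $GL_4^{(5)}$}\label{theta}
The reference for this section is \cite{K-P}. For $v\notin S$, let $O_v$ be the ring of integers, $p$ a uniformizer, and $q=|p|_v^{-1}$. Let $\omega$ be the tenth power residue character of $O_v^*$, and put $\chi=\omega^2$ and $\nu=\omega^5$. For a character $\xi$ of $(O_v/p)^*$ write
$$\g(\xi)=q^{-1/2}\sum_x\xi(x)\psi_v(x/p),\qquad \g_j=\g(\chi^j).$$
These sums depend on $p$, and $\g_j\g_{-j}=1$ when $5\nmid j$. Normalize the fifth order Hilbert symbol by $(u,p)=\chi(u)$ for $u\in O_v^*$. Since five is odd, $(a,a)=(-1,a)=1$.

We write $X\sim Y$ if $X/Y$ is a root of unity which depends only on the classes of the elements involved. By reciprocity, $\prod_{v\notin S}(a,b)_v\sim1$ for $a,b\in F^*$. In particular $\leg ab_5\sim\leg ba_5$ for coprime $a,b\in O_S$.

Let $T$ be the diagonal torus of $GL_4$, let $N$ be the upper unipotent group, and let $x_{ij}(x)=I+xe_{ij}$. For $\lambda\in{\bf Z}^4$ write $a^\lambda=\text{diag}(a^{\lambda^{(1)}},\ldots,a^{\lambda^{(4)}})$. Define
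$$B(\lambda,\mu)=\sum_i\lambda^{(i)}\mu^{(i)}+\sum_i\lambda^{(i)}\sum_j\mu^{(j)},\qquad D=3B,$$
so that $2D\equiv B$ modulo five. Let $GL_4^{(5)}$ be the cover of \cite{K-P} with twisting parameter $-1$, formed with the inverse of our Hilbert symbol. After changing the section of \cite{K-P} over $T$ by a coboundary, we get a section $\s$ whose cocycle is bimultiplicative and satisfies
\begin{equation}\label{cocycle}
\s(a^\lambda)\s(b^\mu)=(a,b)^{D(\lambda,\mu)}\s(a^\lambda b^\mu).
\end{equation}
Thus the commutator of these two elements is $(a,b)^{B(\lambda,\mu)}$, and the scalar matrices are central. The section $\s$ is equivariant under the Weyl group, and on $T(F)$ it is the rational splitting. For $v\notin S$ it maps $T(O_v)$ into the canonical lift $K_v$ of $GL_4(O_v)$. Unipotent groups are lifted canonically. If $\alpha$ is the coroot of $x_{ij}$, then
\begin{equation}\label{iwasawa}
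x_{ji}(x)\in x_{ij}(1/x)\,\s(x^{-\alpha})K_v\qquad\text{for }|x|_v>1.
\end{equation}
For $t\in T(F)$, we denote by $t^S$ and $t_S$ its components outside $S$ and in $S$.

Let $P=MU$ be the standard parabolic subgroup with $M=GL_2\times GL_2$. Put $\delta_M(t)=|t_1t_3/t_2t_4|$ and $\delta_P(t)=|t_1t_2/t_3t_4|^2$, where the absolute values are adelic. Let $\Theta$ be the space of smooth vectors in the Theta representation of $GL_4^{(5)}(\A)$ whose exceptional character is trivial on the scalars and is $(\delta_M\delta_P)^{1/10}$ on the fifth powers. For $\theta\in\Theta$, let $W_\theta$ and $\theta^0$ be the Fourier coefficients along $N$ with respect to $\psi(u_{12}+u_{23}+u_{34})$ and $\psi(u_{12}+u_{34})$ respectively.

We recall what we need from \cite{K-P}, Theorems I.3.5 and I.4.2 and Sections II.1 and II.2, in our normalization. See also \cite{H} and \cite{C}. Put $\rho=(\frac32,\frac12,-\frac12,-\frac32)$.

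\begin{proposition}\label{prop1}
$(a)$ We have $\Theta\cong\otimes_v\Theta_v$, and the coefficient $W_\theta$ is not zero for some $\theta$.

$(b)$ Let $v\notin S$. Then $\Theta_v$ has a unique Whittaker model. Its normalized unramified function satisfies $W_v(\s(p^\lambda))=0$ unless $\lambda$ is dominant, and in that case
$$W_v(\s(p^\lambda))=q^{-\langle\rho,\lambda\rangle}\kappa[\lambda+(3,2,1,0)].$$
Here $\kappa[3,2,1,0]=1$, and $\kappa[\ell]=0$ if two entries of $\ell$ are congruent modulo five. Also
$$\kappa[\ell+(1,1,1,1)]=\kappa[\ell],\qquad \kappa[\ell+5\mu]=q^{\langle\rho,\mu\rangle}\kappa[\ell].$$
If $k=\ell^{(i)}-\ell^{(i+1)}$ lies between $-4$ and $-1$, then interchanging these two entries multiplies $\kappa[\ell]$ by $q^{1/2}\g_k$.

$(c)$ The constant term along $U$ of a $K$-finite $\theta$ is the residue at $s_1=s_2=1/5$ of a Borel Eisenstein series on the cover of $M$. Its section $\varphi$ is left invariant under $N(\A)T(F)$, is unramified wherever $\theta$ is, and transforms under the fifth powers in $T(\A)$ by
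$$\chi_{s_1,s_2}(t)=|t_1/t_2|^{\frac{1+s_1}2}|t_3/t_4|^{\frac{1+s_2}2}\delta_P^{2/5}(t).$$
\end{proposition}

The last rule in $(b)$ is the Hecke relation mentioned in the introduction. Translate $(7,6,5,4)$ to $(2,1,0,4)$ and to $(2,6,0,4)$, translate $(6,5,4,3)$ to $(1,0,4,3)$, and translate $(3,2,1,0)$ to $(8,2,6,0)$. Sorting the entries, we obtain
\begin{equation}\label{table}
\begin{aligned}
\kappa[4,2,1,0]&=\g_1,&\kappa[6,4,2,0]&=q^{1/2}\g_1^2\g_3,\\
\kappa[4,3,1,0]&=\g_1\g_2,&\kappa[8,6,2,0]&=q^{3/2}\g_1.
\end{aligned}
\end{equation}

From now on $\theta$ is the product of a vector $\theta_S\in\Theta_S=\otimes_{v\in S}\Theta_v$ with the unramified vectors outside $S$. By local uniqueness, $W_\theta(g)=W_S(g_S)\prod_{v\notin S}W_v(g_v)$. Here $W_S$ is the Whittaker function of $\theta_S$ for a fixed nonzero functional on $\Theta_S$. We do not need uniqueness at the places in $S$.

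The coefficient $\theta^0$ is not factorizable. It carries the quintic theta coefficients, as follows. Let $t\in T(F)$ be such that $a_1=t_1/t_2$ and $a_2=t_3/t_4$ lie in $O_S$. Define a functional $\Lambda_t$ on $\Theta_S$ by
$$\theta^0(\s(t^S))=\delta_M^{1/2}\delta_P^{2/5}(t^S)\,\Lambda_t(\theta_S).$$

\begin{proposition}\label{prop2}
Restrict $t$ to a fixed coset of $T(F_S)^5$. There are functionals $\Lambda_{\eta_1,\eta_2}$, lying in the span of the $\Lambda_t$, such that
$$\Lambda_t=\sum_{\eta_1,\eta_2\in\mathcal C}\overline{\tau_5(a_1,\eta_1)}\ \overline{\tau_5(a_2,\eta_2)}\,\Lambda_{\eta_1,\eta_2}.$$
\end{proposition}
\begin{proof}
Suppose first that $\theta$ is $K$-finite. Let $w_M$ be the long Weyl element of $M$, and let $\alpha_1,\alpha_2$ be the coroots of $x_{12},x_{34}$. By Proposition \ref{prop1}$(c)$, $\theta^0(\s(t^S))$ is the residue of
$$\int\limits_{\A^2}\varphi\big(w_Mx_{12}(u_1)x_{34}(u_2)\s(t^S)\big)\psi(-u_1-u_2)\,du_1du_2.$$
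Conjugate $\s(t^S)$ to the left. This gives the factor $\delta_M(t^S)$, and outside $S$ it changes the character to $\psi(-a_1u_1-a_2u_2)$. At $v\notin S$ write $u_i=-x/c_i$ with $x$ a unit, and apply \eqref{iwasawa}. By \eqref{cocycle} we have $\s((c_i/x)^{\alpha_i})\in\chi(x)^{-v(c_i)}\s(c_i^{\alpha_i})K_v$. Hence the integration outside $S$ produces a sum over $c_1,c_2\in O_S$ modulo units, with coefficients $\overline{g_5(a_1,c_1)g_5(a_2,c_2)}$. In this sum, up to $\sim$, the section is evaluated at $\s(t'^S)$, where $t'=w_Mtw_M^{-1}c_1^{\alpha_1}c_2^{\alpha_2}$.

Since $\varphi$ is left invariant under $T(F)$, we may replace $\s(t'^S)$ by $\s(t'_S)^{-1}$. The remaining integral over $F_S^2$ converges absolutely near $s_1=s_2=1/5$. It equals
$$\chi_{s_1,s_2}(w_Mt^Sw_M^{-1})\,|c_1|^{-1-s_1}|c_2|^{-1-s_2}$$
times a holomorphic function which depends only on the classes of $c_1,c_2$ and on the coset of $t$. Now take the residue, and use $\delta_M(t^S)=|a_1a_2|^{-1}$. We find that $\Lambda_t(\theta_S)$ is a linear function of the vector $u(t)=(\overline{\tau_5(a_1,\eta_1)\tau_5(a_2,\eta_2)})_{\eta_1,\eta_2}$.

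Thus every linear relation among the vectors $u(t)$ is satisfied by the $\Lambda_t$ on $K$-finite vectors, and by continuity on all of $\Theta_S$. So $u(t)\mapsto\Lambda_t$ is a well defined linear map on the span of the $u(t)$. Extend it by zero on a complement.
\end{proof}

\subsection{A local root exchange}\label{loc1}
The following is the version of \cite{G}, Lemma 1 and Corollary 1, which we will use. Let $v\notin S$ and $y\in F_v$. Let $f$ be a genuine right $K_v$ invariant function on $GL_4^{(5)}(F_v)$ such that $f(ug)=\psi_v(u_{12}+yu_{23}+u_{34})f(g)$ for $u\in N(F_v)$. Put $\alpha=(0,1,-1,0)$.

\begin{lemma}\label{exchange}
Let $\lambda=(i,0,k,0)$ and $I=\int_{F_v}f(x_{32}(x)\s(p^\lambda))dx$. If $k=0$ then $I=f(\s(p^\lambda))$. If $k=1$ then
$$I=q^{-1}f(\s(p^\lambda))+f(\s(p^{\lambda+\alpha}))\int\limits_{O_v^*}\chi(x)\psi_v(yx)dx.$$
The last integral is zero unless $v(y)=-1$.
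\end{lemma}
\begin{proof}
The group $x_{24}(O_v)$ commutes with $p^\lambda$, and
\begin{equation}\label{comm}
x_{32}(x)x_{24}(u)=x_{34}(xu)x_{24}(u)x_{32}(x).
\end{equation}
So the integrand is unchanged when multiplied by $\psi_v(xu)$ for $u\in O_v$, and it vanishes unless $x\in O_v$. We have $x_{32}(x)\s(p^\lambda)=\s(p^\lambda)x_{32}(xp^{-k})$. This settles the case $k=0$, and the part $x\in pO_v$ when $k=1$. If $k=1$ and $x$ is a unit, then \eqref{iwasawa} and \eqref{cocycle} give
$$\s(p^\lambda)x_{32}(x/p)\in\chi(x)^{-1}x_{23}(1/x)\s(p^{\lambda+\alpha})K_v.$$
Replacing $x$ by $1/x$ finishes the proof.
\end{proof}

\subsection{The generating function for decic Gauss sums}\label{loc2}
Fix $m_1,m_2$ as in Theorem \ref{main}, and put $r=m_1^2m_2^4$. Let
$$\lambda_0=(1,1,0,0),\qquad\lambda_1=(1,0,1,0),\qquad\lambda_2=(1,0,0,0),\qquad \dd(y)=\s(y^{\lambda_0}).$$
Define $z=(z_v)$ by $z_v=\s(m_i^{\lambda_i})$ if $v\notin S$ divides $m_i$, and $z_v=1$ at all other places. For $y\in F^*$ put
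$$A_v(y)=\int\limits_{F_v}W_v(\dd(y)x_{32}(x)z_v)dx,\qquad A(y)=\prod_{v\notin S}A_v(y).$$
Write $\zeta^S$ for the zeta function of $F$ with the factors in $S$ removed.

\begin{proposition}\label{prop3}
Let $y$ run over the elements of $F^*/O_S^{*5}$ such that $m_1y$ has class $\eta$. For $\text{Re}(s)$ large,
$$\sum_yA(y)|y|^{\frac{3-s}2}\sim G(m_1)G(m_2)\leg{m_1}{m_2}_5^2|m_1|^{\frac{s-4}2}|m_2|^{-\frac32}\,
\frac{\zeta^S(\frac{1+5s}2)D_{10}(1+\frac s2,r,\eta)}{\prod_{v|m_2}(1+q_v^{-\frac{1+5s}2})}.$$
\end{proposition}
\begin{proof}
By the Chinese remainder theorem, $g_{10}(r,c)$ and $\gamma(c)$ are products over $v\notin S$ of local sums $g_v(r,c)$ and $\gamma_v(c)$. If $c=up^k$ with $u$ a unit, then $\gamma_v(c)$ is $1$ for even $k$, and is $\nu(u)\g(\nu)$ for odd $k$. Put
$$e_v(c)=\chi(2)^{k}\gamma_v(c)^{-1}|c|_v^{1/2}g_v(r,c).$$
Since $\omega\nu=\chi^3$, multiplying $c$ by a unit $u'$ multiplies $e_v(c)$ by $\chi(u')^{3k}$. For $k\ge0$, the number $e_v(c)$ is zero unless $k=0$ or $k=v(r)+1$. It equals $1$ when $k=0$.

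We use the Hasse--Davenport formula $\g(\xi)\g(\xi\nu)=\xi(4)^{-1}\g(\xi^2)\g(\nu)$. Taking $\xi=\chi^2$ and $\xi=\chi^{-1}$, and using $\g(\omega)\g(\omega^{-1})=\g(\nu)^2$, we get
\begin{equation}\label{hd}
\g_1\g_2=\chi(2)\frac{\g(\omega)}{\g(\nu)},\qquad \g_1\g_3=\chi(2)^3\frac{\g(\omega^3)}{\g(\nu)}.
\end{equation}
This is the step which turns quintic Gauss sums into decic ones.

Put $c=m_1y$. We claim that $A_v(y)=0$ if $v(c)<0$, that
\begin{equation}\label{period}
A_v(yl^5)=|l|_v^8A_v(y)\qquad\text{if } v(c)\ge0\text{ and }v(l)\ge0,
\end{equation}
and that for $0\le v(c)\le4$,
\begin{equation}\label{match}
A_v(y)=\beta_v|y|_v^2\,(m_1,c)^3(c,m_2)^3e_v(c).
\end{equation}
Here $\beta_v=1$ if $v\nmid m_1m_2$. If $v|m_1$ then $\beta_v=q^{-5/2}\g_1$, formed with $p=m_1$. If $v|m_2$ then $\beta_v=q^{-3/2}\g_1\chi(m_1)^2$, formed with $p=m_2$.

To prove the claim, write $y=up^j$. By \eqref{cocycle},
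\begin{equation}\label{unit}
\dd(y)\s(p^\lambda)\in\chi(u)^{3j+B(\lambda_0,\lambda)}\s(p^{j\lambda_0+\lambda})K_v.
\end{equation}
Increasing $j$ by five multiplies $q^{-\langle\rho,j\lambda_0\rangle}\kappa$ by $q^{-8}$. We apply Lemma \ref{exchange} to $f(g)=W_v(\dd(y)g)$ in three cases.

Suppose first that $v\nmid m_1m_2$. Then $A_v(y)=\chi(u)^{3j}q^{-2j}\kappa[j+3,j+2,1,0]$ for $j\ge0$, and it is zero for $j<0$. It vanishes unless $j\equiv0,1$ modulo five, and it is $1$ for $j=0$. For $j=1$ take $p=c$, so that $u=m_1^{-1}$. By \eqref{table} and \eqref{hd},
$$A_v(y)=\chi(m_1)^{2}q^{-2}\g_1\g_2,\qquad e_v(c)=\chi(m_1)^{-1}\chi(m_2)^{-2}\g_1\g_2.$$
Since $(m_1,c)^3(c,m_2)^3=\chi(m_1)^3\chi(m_2)^{-3}$, this is \eqref{match}.

Next let $v|m_1$ and $p=m_1$, so that $c=up^{j+1}$. We have $B(\lambda_0,\lambda_1)=5$. The first term in Lemma \ref{exchange} is
$$\chi(u)^{3j}q^{-2j-2}\kappa[j+4,j+2,2,0]$$
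for $j\ge1$, and is zero for $j\le0$. It vanishes unless $j\equiv2,4$ modulo five. The second term occurs only for $j=-1$. Since $\lambda_1+\alpha=\lambda_0$, it equals $\chi(u)^3\cdot\chi(u)^{-1}q^{-1/2}\g_1$. By \eqref{table}, the values of $A_v(y)$ for $j=-1,2,4$ are
$$\chi(u)^2q^{-1/2}\g_1,\qquad\chi(u)q^{-11/2}\g_1^2\g_3,\qquad\chi(u)^2q^{-17/2}\g_1.$$
The first and third values give the one case of \eqref{period} which does not follow from periodicity. We have $(m_1,c)^3=\chi(u)^2$, so the first value is \eqref{match} for $v(c)=0$. For $v(c)=3$ we have $(c,m_2)^3=\chi(m_2)$, and \eqref{hd} gives
$$e_v(c)=\chi(u)^{-1}\chi(m_2)^{-1}q\,\g_1\g_3.$$
So the second value is also \eqref{match}.

Finally let $v|m_2$ and $p=m_2$. We have $B(\lambda_0,\lambda_2)=3$, so
$$A_v(y)=\chi(u)^{3j+3}q^{-2j-3/2}\kappa[j+4,j+2,1,0]$$
for $j\ge0$, and it is zero for $j<0$. It vanishes unless $5|j$. For $j=0$ it is $\chi(c/m_1)^3q^{-3/2}\g_1$, which is \eqref{match}. This proves the claim.

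Now write $y=cl^5/m_1$, where $c,l\in O_S$ and $c$ is free of fifth powers. By \eqref{period}, the sum over $l$ modulo units is $\zeta^S(\frac{1+5s}2)$. We have
$$\prod_{v\notin S}\beta_v=|m_1|^{-5/2}|m_2|^{-3/2}G(m_1)G(m_2)\leg{m_1}{m_2}_5^2.$$
The product of the Hilbert symbols in \eqref{match} is $\sim1$, and so is $\leg2c_5$. Hence the sum over $c$ is $|m_1|^{\frac{1+s}2}$ times the part of $D_{10}(1+\frac s2,r,\eta)$ in which $c$ is free of fifth powers.

The other terms of $D_{10}$ have $v(c)=5$ at some places $v|m_2$. At such a place $g_v(r,c)=q^{9/2}\gamma_v(c)$, because $\omega^5=\nu$ and $r$ is a square. So $e_v(c)=q^2$. Multiplying $c$ by the fifth power of a prime changes neither its class nor the other factors $e_{v'}(c)$. These terms therefore multiply the series by $\prod_{v|m_2}(1+q_v^{-\frac{1+5s}2})$.
\end{proof}

\section{The Shalika coefficient}\label{shalika}
We begin with a statement on $SL_2$. Let $H$ be a five fold cover of $SL_2(\A)$. Let $n(b)$, $t(a)$ and $w$ be the standard lifts of the upper unipotent matrix, of $\text{diag}(a,a^{-1})$, and of the Weyl element. Let $I(s)$ be the space of smooth genuine functions on $H$ which are left invariant under $n(\A)t(F^*)$ and satisfy
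$$f(t(a^5)g)=|a^5|^{1+s}f(g)\qquad(a\in\A^*).$$
We identify these spaces by means of flat sections. Let $M(s):I(s)\to I(-s)$ be the intertwining operator, and let $E(f,s)$ be the Eisenstein series. If $f$ is unramified outside a finite set $S'\supset S$, and $g$ is supported in $S'$, then
\begin{equation}\label{gk}
M(s)f(g)=\frac{\zeta^{S'}(5s)}{\zeta^{S'}(5s+1)}\int\limits_{F_{S'}}f(wn(b)g)db.
\end{equation}
The integral converges absolutely for $\text{Re}(s)>0$. So in this half plane $M(s)$ and $E(f,s)$ are holomorphic, apart from a simple pole at $s=1/5$. For this and the other standard facts used below, see \cite{K-P} and \cite{M-W}.

Let $\Phi$ be a smooth genuine function on $SL_2(F)\backslash H$ of uniform moderate growth. Suppose that its constant term is $\Phi_0+\Phi_1$, where $\Phi_0\in I(s_0)$ for some $s_0>0$. Suppose also that $\Phi_1(t(a)g)$ and its derivatives decay rapidly as $|a|\to\infty$, uniformly for $g$ in compact sets. For $\text{Re}(s)$ large define
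$$Z(g,s)=\int\limits_{F^*\backslash\A^*}\Phi_1(t(a^5)g)|a^5|^{s-1}d^*a.$$

\begin{lemma}\label{zagier}
The function $Z(g,s)$ is meromorphic for $\text{Re}(s)>0$. Put $k=2$ if $s_0=1/5$, and $k=1$ otherwise. There is a constant $C>0$, depending only on the measures, such that
$$\lim_{s\to s_0}(s-s_0)^kZ(g,s)=C\lim_{s\to s_0}(s-s_0)^{k-1}M(s)\Phi_0(g).$$
\end{lemma}
\begin{proof}
Let $K$ be the standard maximal compact subgroup. Let $\langle f_1,f_2\rangle$ be the integral of $f_1\overline{f_2}(t(a)k)$ over $K$ and over the idele classes $a$ of norm one. We have $Z(\cdot,s)\in I(-s)$. For $K$-finite $f\in I(\bar s)$, the number $\langle Z(\cdot,s),f\rangle$ is a fixed positive multiple of the integral of $\Phi_1\overline f$ over $n(\A)t(F^*)\backslash H$.

Let $\Lambda$ be the truncation operator at a large height $X$, and write $f'=M(\bar s)f$. For $\text{Re}(s)$ large, $\Lambda E(f,\bar s)$ is the sum of the rational translates of the function which equals $f$ below height $X$ and equals $-f'$ above it. Unfolding its integral against $\Phi$, we obtain
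\begin{multline}\label{unfold}
\int\Phi_1\overline f=\int\limits_{SL_2(F)\backslash H}\Lambda\Phi\cdot\overline{\Lambda E(f,\bar s)}+\int\limits_{\text{height}>X}\Phi_1\overline{(f+f')}\\
-\frac{X^{s+s_0}}{s+s_0}\langle\Phi_0,f\rangle+\frac{X^{s_0-s}}{s-s_0}\langle\Phi_0,f'\rangle.
\end{multline}
The function $\Lambda\Phi$ decays rapidly. Hence the right hand side is meromorphic for $\text{Re}(s)>0$, and its first three terms have at most a simple pole at $1/5$ and no other pole. Since $\langle\Phi_0,M(\bar s)f\rangle=\langle M(s)\Phi_0,f\rangle$, the assertion holds after pairing with $f$.

It remains to evaluate at a point. We may fix the level of $f$ at the finite places. By \eqref{gk} and the Maass--Selberg relation, the maps $f\mapsto f'$ and $f\mapsto\Lambda E(f,\bar s)$ are bounded for the $L^2$ norms, locally uniformly in $s$ away from the pole. So \eqref{unfold} continues $Z(\cdot,s)$ as a meromorphic function with values in the $L^2$ completion. The same holds for all derivatives of $\Phi$ along the archimedean part of $K$. The Sobolev lemma now gives the assertion at each $g$.
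\end{proof}

Embed $SL_2$ in $GL_4$ by
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\begin{pmatrix}aI_2&bI_2\\cI_2&dI_2\end{pmatrix},$$
and let $H$ be the inverse image of $SL_2(\A)$. Then $n(b)=x_{13}(b)x_{24}(b)$, and $t(a)=\s(a^{\lambda_H})$ with $\lambda_H=(1,1,-1,-1)$. Since $D(\lambda_H,\lambda_H)\equiv2$, this is a five fold cover. Let $V$ be the abelian group generated by $x_{12},x_{14},x_{32},x_{34}$. It is normalized by $SL_2$, which fixes the character $\psi_V(v)=\psi(v_{12}+v_{34})$. After a permutation of the basis, this is the pair $(U_{nr},\psi_{U_{nr}})$ of \cite{G} with two blocks of size two. For $g\in H$ define
$$\Phi(g)=\int\limits_{V(F)\backslash V(\A)}\theta(vgz)\psi_V^{-1}(v)dv.$$

\begin{proposition}\label{prop4}
The function $\Phi$ satisfies the hypotheses of Lemma \ref{zagier} with $s_0=1/5$ and
$$\Phi_0(g)=\int\limits_\A\theta^0(x_{32}(x)gz)dx,\qquad \Phi_1(g)=\sum_{y\in F^*}\int\limits_\A W_\theta(\dd(y)x_{32}(x)gz)dx.$$
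\end{proposition}
\begin{proof}
Let $N'$ be the subgroup of $N$ with $u_{23}=0$, and let $R$ be the subgroup of $N'$ with $u_{13}=u_{24}$. Denote by $\theta^{N'}$ and $\theta^R$ the Fourier coefficients with respect to $\psi(u_{12}+u_{34})$. The constant term of $\Phi$ is the integral of $\theta^R(x_{32}(x)gz)$ over $x\in F\backslash\A$.

Expand $\theta^R$ along $R\backslash N'$. The characters which occur are $\psi(u_{12}+u_{34}+\xi(u_{24}-u_{13}))$ with $\xi\in F$. The corresponding term is $\theta^{N'}(x_{32}(\xi)\,\cdot)$. Collapsing the sum with the integral, the constant term becomes $\int_\A\theta^{N'}(x_{32}(x)gz)dx$. Expanding $\theta^{N'}$ along $x_{23}$ gives $\Phi_0+\Phi_1$.

By \eqref{comm}, a right translation by $x_{24}(u)$ placed after $x_{32}(x)$ multiplies each integrand by $\psi(xu)$. So the integrands are Schwartz functions of $x$. Moving $t(a)$ to the left of $x_{32}(x)$ gives the factor $|a|^{-2}$. The usual estimate for the Whittaker coefficients of a form of moderate growth then gives absolute convergence, and the rapid decay of $\Phi_1$.

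Finally, $x_{32}(x)n(b)x_{32}(-x)$ lies in $R$ and the character is trivial on it. So $\Phi_0$ is left invariant under $n(\A)$, and it is clearly left invariant under $t(F^*)$. By Proposition \ref{prop1}$(c)$, for a fifth power $a$ the element $t(a)$ acts on $\theta^0$ by $\delta_P^{2/5}(t(a))=|a|^{16/5}$. Hence it acts on $\Phi_0$ by $|a|^{6/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We compute the double pole of $Z(1,s)$ at $s=1/5$ in two ways.

We first choose $\theta_S$. For any $\phi\in C_c^\infty(F_S^*)$ we can arrange that
\begin{equation}\label{choice}
\int\limits_{F_S}W_S(\dd(y)x_{32}(x))dx=\phi(y)\qquad(y\in F_S^*).
\end{equation}
Indeed, averaging a vector against a Schwartz function on $x_{23}(F_S)$ multiplies the value of its Whittaker function at $\dd(y)$ by the Fourier transform at $y$. Translates of this Whittaker function are nonzero at any given point. So some vector has Whittaker function equal to $\phi(y)$ at $\dd(y)$. By \cite{D-M}, this vector is a finite sum of averages of vectors $\theta_i$ against functions $\phi_i\in C_c^\infty(F_S)$ on $x_{32}(F_S)$. Now average $\theta_i$ on $x_{24}(F_S)$ against the Schwartz function whose Fourier transform is $\phi_i$, and sum over $i$. By \eqref{comm}, the resulting vector satisfies \eqref{choice}.

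Let $\phi'\ge0$ be a nonzero function in $C_c^\infty(F_S^*)$ supported on the class $\eta m_1^{-1}$. Take $\phi(y)=\sum_b\phi'(yb^5)$, where $b$ runs over representatives of $F_S^*/F_S^{*2}$ with $|b|=1$. Thus $\theta_S$ depends only on the class $\eta m_1^{-1}$.

The integrand of $Z(1,s)$ is invariant under $O_v^*$ for $v\notin S$, and $O_S$ is principal. Also $\dd(y)t(a^5)$ is $\dd(ya^{10})$ times a scalar matrix. Hence, up to a fixed positive constant,
$$Z(1,s)=\int\limits_{O_S^*\backslash F_S^*}\sum_{y\in F^*}A(y)\phi(ya^{10})|a|^{5s-15}d^*a.$$
By the choice of $\phi$, the integral of $\phi(ya^{10})|a|^{5s-15}$ over $F_S^*$ vanishes unless $m_1y$ has class $\eta$. In that case it equals $|y|^{\frac{3-s}2}$ times an entire function which is positive for real $s$. So $Z(1,s)$ is such a function times the series in Proposition \ref{prop3}. Put
$$Y=|m_1|^{-2}|m_2|^{-17/10}\leg{m_1}{m_2}_5^2\prod_{v|m_2}(1+q_v^{-1})^{-1}.$$
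Since $|r|^{1/20}=|m_1|^{1/10}|m_2|^{1/5}$, we obtain
\begin{equation}\label{first}
\lim_{s\to1/5}(s-\tfrac15)^2Z(1,s)\sim C_1\,Y\,G(m_1)G(m_2)\tau_{10}(r,\eta).
\end{equation}
Here $C_1>0$ depends only on the class $\eta m_1^{-1}$.

For the second computation we use Lemma \ref{zagier}. If $v|m_1$, then $z_v$ commutes with the unipotent elements of $H$, and hence with $H$. So $\Phi_0$ is unramified outside $S'=S\cup\{v|m_2\}$. By \eqref{gk}, the limit in \eqref{first} equals
\begin{equation}\label{second}
C_2\prod_{v|m_2}(1+q_v^{-1})^{-1}\int\limits_{F_{S'}}\Phi_0(wn(b))db,
\end{equation}
with $C_2>0$ independent of all the data.

Let $v|m_2$ and $p=m_2$. At $v$, the function $\Phi_0$ is right invariant under $n(pO_v)$ and under the integral lower unipotent matrices. Since $B(\lambda_H,\lambda_2)=1$, right translation by $t(u)$ for a unit $u$ multiplies it by $\chi(u)$. The domain $b\in pO_v$ contributes $q^{-1}\Phi_0(w)$. For the other $b$ write $1/b=up^j$ with $j\ge0$. Then $wn(b)$ is the product of $n(-1/b)$, of $t(\pm1/b)$, and of an integral lower unipotent matrix. By \eqref{cocycle} the integrand is $\chi(u)^{2j+1}\Phi_0(t(p^j))$. Only $j\equiv2$ modulo five survives the integration over $u$. Since $t(p^5)$ acts by $q^{-6}$, the integral over $F_v$ is
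$$q^{-1}\Phi_0(w)+q^2\Phi_0(t(p^2)).$$
Here we have suppressed the components at the other places.

Expand the product of these expressions. Let $d_1$ collect the places where we take the second term, and let $d_2=m_2/d_1$. Put
$$\lambda_3=(0,0,1,0),\qquad\mu=\lambda_2+2\lambda_H=(3,2,-2,-2).$$
At $v|d_2$ we have $wz_v=\s(m_2^{\lambda_3})w$. At $v|d_1$, moving $t(p^2)$ past $x_{32}(x)$ gives the factor $q^4$. Now apply Lemma \ref{exchange} to $\theta^0$, with $y=0$, at all places outside $S$. The term attached to $d_1$ in the integral \eqref{second} becomes
\begin{equation}\label{term}
|m_1|^{-1}|d_1|^6|d_2|^{-2}\int\limits_{F_S}\int\limits_{F_S}\theta^0(x_{32}(x)wn(b)z')\,dx\,db.
\end{equation}
Here $z'_v$ is $\s(m_1^{\lambda_1})$, $\s(m_2^\mu)$ or $\s(m_2^{\lambda_3})$ according as $v$ divides $m_1$, $d_1$ or $d_2$, and is $1$ elsewhere.

We compare $z'$ with the rational element $t=m_1^{\lambda_1}d_1^\mu d_2^{\lambda_3}$. Modulo five,
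$$D(\lambda_1,\mu)\equiv D(\lambda_1,\lambda_3)\equiv4,\qquad D(\mu,\lambda_3)\equiv2,\qquad D(\mu,\mu)\equiv D(\lambda_3,\lambda_3)\equiv1.$$
By \eqref{cocycle}, $z'_v\in\sigma_v\s(t)K_v$, where $\sigma_v$ equals $\chi(m_2)$, $\chi(m_1/d_2)$ or $\chi(m_1/d_1)$ in the three cases. Therefore
$$\prod_{v\notin S}\sigma_v\sim\leg{m_1}{m_2}_5^2\leg{d_1}{d_2}_5^3.$$
Moreover $t_1/t_2=m_1d_1$, $t_3/t_4=m_1d_2$, and
$$\delta_M^{1/2}\delta_P^{2/5}(t^S)=|m_1|^{-1}|d_1|^{-77/10}|d_2|^{3/10}.$$
Hence, up to $\sim$ in each term, \eqref{second} equals
\begin{equation}\label{final}
C_2\,Y\sum_{d_1d_2=m_2}\leg{d_1}{d_2}_5^3\int\limits_{F_S}\int\limits_{F_S}\Lambda_t\big(x_{32}(x)wn(b)\cdot\theta_S\big)\,dx\,db.
\end{equation}

This iterated integral converges for every functional of the form $\Lambda_t$. Indeed, the inner integrand is a Schwartz function of $x$, and the outer integral is a local intertwining integral at $s=1/5$. So we may insert Proposition \ref{prop2} and integrate each $\Lambda_{\eta_1,\eta_2}$ separately. The resulting numbers depend only on $\eta_1,\eta_2$, on the vector $\theta_S$, and on the coset of $t$. Thus they depend only on $\eta,\eta_1,\eta_2$ and the classes of $m_1,d_1,d_2$. Compare \eqref{first} with \eqref{final}, cancel $Y$, and use $|G(m_i)|=1$. This gives the Theorem.
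\end{proof}

\section{Nonvanishing}
To show that Theorem \ref{main} is not the identity $0=0$, we prove

\begin{proposition}\label{prop5}
If $S$ is sufficiently large, then $\tau_{10}(1,\eta)\ne0$ for some $\eta$. In particular, the forms $B_\eta$ in Corollary \ref{cor1} are not all zero.
\end{proposition}
\begin{proof}
View the ten fold cover of $SL_2(\A)$ as the fibre product of a five fold cover $H$ with the metaplectic double cover. Let $\vartheta$ be a theta series of the Weil representation attached to $\psi$. Its Fourier expansion involves only the characters $\psi(y^2b)$ with $y\in F$. Its constant term transforms under $t(a)$ by $\gamma_\psi(a)|a|^{1/2}$, where $\gamma_\psi$ is the Weil factor.

Consider the Eisenstein series on the ten fold cover whose sections transform under $t(a^5)$ by $\gamma_\psi(a^5)|a^5|^{1+s}$. They have a pole at $s=1/10$. Let $\theta'$ be a $K$-finite residue. Its constant term transforms by $\gamma_\psi(a^5)|a^5|^{9/10}$. Choose $\theta'$ and $\vartheta$ so that both constant terms are nonzero at the identity.

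For a residue which is unramified outside $S$, compute the $\psi$ Fourier coefficient as in the proof of Proposition \ref{prop2}. We choose $H$ so that the Gauss sums which appear are $g_{10}(1,c)$. The Weil factor contributes the weight $\gamma(c)^{-1}$, and the remaining factor depends only on the class of $c$. So the coefficient is a linear combination of the numbers $\tau_{10}(1,\eta)$. Any given residue is unramified outside every sufficiently large $S$. Hence, if the Proposition is false, the $\psi$ coefficient vanishes on all residues. Conjugating by $t(y)$, so do the coefficients attached to $\psi(y^2b)$ for $y\in F^*$.

In that case the function $\Phi=\theta'\overline\vartheta$ on $H$ has constant term $\Phi_0$, the product of the two constant terms. It is a nonzero element of $I(2/5)$. Lemma \ref{zagier}, with $\Phi_1=0$, gives $M(2/5)\Phi_0=0$.

On the other hand, $M(s)$ is holomorphic at $s=-2/5$. To see this, use \eqref{gk}. Since $F$ is totally complex, $\zeta^{S'}$ vanishes to the same order at $-2$ and at $-1$. At a finite place the local integral is a finite sum plus a geometric series in $q^{-5s}$, so its poles have real part zero. At a complex place its poles lie in $\frac12{\bf Z}$. The functional equation $M(-s)M(s)=1$ now shows that $M(2/5)$ is injective. This is a contradiction.
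\end{proof}

\end{document}
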